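\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}
\usepackage{thmtools}
\usepackage[capitalise,nameinlink]{cleveref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Remark,style=remark,sibling=theorem]{remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\mc}{\star}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\err}{\operatorname{err}}
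\newcommand{\bit}{\operatorname{bit}}

\title{Fully Dynamic $(\min,+)$-Convolution in Truly Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In dynamic $(\min,+)$-convolution, an update changes one entry of two sequences $A$ and $B$ of length $n$, and a query
asks for one value $C[k]=\min_{i+j=k}(A[i]+B[j])$. Hajiaghayi, Mittal, and Seddighin (SODA 2027) achieved
$\Ot(n^{21/22})$ time per operation for \emph{marginal} updates, which change an entry by $\pm1$. We remove this
restriction and lower the exponent at the same time: \emph{arbitrary} updates and queries can be supported in
$O(n^{0.921})$ time. This is the cost per output of the fastest static algorithms, with the exponent rounded up to three
decimals. More generally, we maintain two sets of integers under insertions and deletions and answer rank queries in
their sumset, which also gives a fully dynamic algorithm for 3SUM.

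For marginal updates we obtain $n^{2/3+o(1)}$ time per operation, and for updates of size $\Delta$ we obtain
$n^{2/3+o(1)}\Delta^{1/3}$. The same technique shows that the exponent $3/2$, known for bounded monotone inputs, needs no
structure in the sequences if they change slowly: when every entry moves by $O(1)$ per round, the whole convolution can be
maintained in $n^{3/2+o(1)}$ time per round. All algorithms are Las Vegas, and all bounds are expected and amortized.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Given sequences $A$ and $B$ of length $n$, the \emph{$(\min,+)$-convolution} problem asks for the sequence $C=A\mc B$
defined by
\[
  C[k] \;=\; \min_{i+j=k} \bigl(A[i]+B[j]\bigr), \qquad 0\le k\le 2n-2.
\]
It reduces to All-Pairs Shortest Paths and to 3SUM, and it is equivalent to several knapsack-type
problems~\cite{Bremner14,CyganMWW19,KunnemannPS17}. It was believed to need nearly quadratic time until Alman and
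Vassilevska Williams~\cite{AlmanV26} presented a refutation of the APSP and 3SUM hypotheses. Chan, Itakura, Ma, and
Yu~\cite{ChanIMY26} then solved 3SUM in $O(n^{1.965})$ time, and Carmel~\cite{Carmel26} in $O(n^{1.921})$ time. (Carmel
also reports a formally verified algorithm with exponent about $1.9203$, for which no manuscript is available.)

Better exponents are known under structural assumptions. For monotone sequences with entries in $\set{0,\dots,O(n)}$,
Chi, Duan, Xie, and Zhang~\cite{ChiDXZ22}, whom we abbreviate as CDXZ, obtained $\Ot(n^{1.5})$ time, improving on Chan
and Lewenstein~\cite{ChanL15}; see also~\cite{BringmannDP24,JinPSX26}. Hajiaghayi, Mittal, and
Seddighin~\cite{HajiaghayiMS26} asked how much of this structure is necessary, and gave bounds that degrade with the
number of monotone subsequences needed to cover the inputs.

In the \emph{dynamic} problem, updates to single entries of $A$ and $B$ are interleaved with queries for single entries of
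$C$. Answering each query from scratch takes $O(n)$ time. For ordinary convolution, $\Ot(\sqrt n)$ time per operation is
classical~\cite{ReifT97}: one recomputes the convolution periodically and corrects for the recent updates at query time.
For $(\min,+)$-convolution this method can handle decreases, and with the new static algorithms it does so in
$O(n^{0.961})$ time. It does not handle increases, because a term cannot be subtracted from a minimum. To our knowledge,
the only truly sublinear algorithm allowing changes in both directions is that of Hajiaghayi, Mittal, and
Seddighin~\cite{HajiaghayiMS27}. It requires the updates to be \emph{marginal}, that is, of size $\pm1$, and it has
$\Ot(n^{21/22})$ expected amortized update time and $O(n^{21/22})$ worst-case query time.

We show that truly sublinear time does not require small updates, and that small updates permit a much smaller exponent
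than $21/22$.

\subsection{Our Results}
\label{sec:results}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Problem & Time & Initialization & Reference\\
\midrule
updates of size $1$ (previous work) & $\Ot(n^{21/22})$ & & \cite{HajiaghayiMS27}\\
\midrule
arbitrary updates & $O(n^{0.921})$ & $O(n^{1.921})$ & \ref{cor:arbitrary}\\
rank in a sumset; 3SUM & $O(n^{0.921})$ & $O(n^{1.921})$ & \ref{thm:sumset}, \ref{cor:threesum}\\
updates of size $1$ & $n^{2/3+o(1)}$ & $n^{2+o(1)}$ & \ref{thm:small}\\
updates of size $\Delta$ & $n^{2/3+o(1)}\Delta^{1/3}$ & $n^{2+o(1)}$ & \ref{thm:small}\\
all of $A\mc B$ after a total change of $n\Delta$ & $n^{3/2+o(1)}\Delta^{1/2}$ & $n^{2+o(1)}$ & \ref{thm:rounds}\\
\bottomrule
\end{tabular}
\caption{Expected amortized time per operation, or per round in the last row. Here $1\le\Delta\le n$, and the sequences
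are arbitrary sequences of polynomially bounded integers.}
\label{tab:results}
\end{table}

All finite numbers in the input are integers of absolute value $n^{O(1)}$. Our data structures never err, and their bounds
hold even if operations are chosen on the basis of earlier answers. \Cref{tab:results} lists the results.

\emph{Arbitrary updates.}
Our first result places no restriction on the sequences or on the updates.

\begin{theorem}[see \cref{cor:arbitrary}]
\label{thm:intro-arbitrary}
Two sequences $A,B\in(\Z\cup\set{+\infty})^n$ can be preprocessed in $O(n^{1.921})$ time so that any entry can be
overwritten in $O(n^{0.921})$ amortized time and any entry of $A\mc B$ can be returned in $O(n^{0.921})$ expected time.
\end{theorem}

A data structure with preprocessing time $O(n^{1+x})$ and query time $O(n^x)$ solves the static problem in $O(n^{1+x})$
time. Hence lowering the exponents in \cref{thm:intro-arbitrary} by $0.001$ would improve on all the static bounds quoted
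above. The theorem is a special case of the following one.

\begin{theorem}[see \cref{thm:sumset,cor:threesum}]
\label{thm:intro-sumset}
Within the same time bounds, one can maintain two multisets $F,G$ of at most $n$ integers under insertions and deletions,
and return for any given $c$ the number of pairs $(a,b)\in F\times G$ with $a+b\le c$. One can also maintain the number of
solutions of a 3SUM instance in $O(n^{0.921})$ expected amortized time per insertion or deletion.
\end{theorem}

\emph{Small updates.}
For marginal updates we lower the exponent from $21/22$ to $2/3$. Unlike in~\cite{HajiaghayiMS27}, the query time is
amortized as well.

\begin{theorem}[see \cref{thm:small}]
\label{thm:intro-small}
Let $1\le\Delta\le n$. Starting from arbitrary $A,B\in\Z^n$, any online sequence of $T$ updates and queries in which every
update changes an entry by at most $\Delta$ can be processed in expected time
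$n^{2+o(1)}+T\cdot n^{2/3+o(1)}\Delta^{1/3}$.
\end{theorem}

The entries may drift far from their initial values. Under the OMv conjecture the exponent cannot be smaller than $1/2$
(\cref{rem:omv}).

\emph{The exponent $3/2$ without monotonicity.}
If updates arrive in batches and all outputs are wanted, the data structure attains the exponent of CDXZ on arbitrary
sequences.

\begin{theorem}[see \cref{thm:rounds}]
\label{thm:intro-rounds}
Suppose that in each round the entries of $A,B\in\Z^n$ change by amounts whose absolute values sum to $O(n)$. Then all of
$A\mc B$ can be output after each of $T$ rounds, in total expected time $n^{2+o(1)}+T\cdot n^{3/2+o(1)}$.
\end{theorem}

\subsection{Technical Overview}
\label{sec:overview}

Both algorithms replace minima by counts, which can be subtracted. They count pairs modulo a random prime $p$ with the FFT
and then remove the \emph{false} pairs, whose sum has the right residue but the wrong value. The two algorithms differ in
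how they find the false pairs.

\emph{Arbitrary updates.}
The 3SUM algorithms of~\cite{ChanIMY26,Carmel26} use selected entries of a subset convolution to separate a true solution
from the false pairs. This certifies that a solution exists, which does not help if that solution has since been deleted.
We use the same tool in the opposite way. Giving the pair $(a,b)$ the weight $(a+b-c)^2$ makes all true solutions
invisible, however many there are, and we isolate and list the false pairs instead. We obtain exact counts, also with
negative multiplicities, so a deletion is just another insertion. We then group the updates into batches of geometrically
increasing sizes. Small batches gain less from the subset convolution, but they also have query time to spare. Trading
one against the other gives the exponent of the static problem at every batch size.

\emph{Small updates.}
Here we keep the false pairs in explicit lists. For each output $k$, about $n/p$ pairs have a value congruent to $C[k]$, and
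lists at several value scales can follow a slowly moving entry at a cost of about $n/p$ per unit of movement. The modular
counts cost about $\sqrt{np}$ per operation. This suggests $p=n^{1/3}$ and time $n^{2/3}$.

The obstacle is that the outputs do not move slowly. One marginal update can change $\Omega(n)$ entries of $C$, and we
cannot afford to move all their lists. However, fast movement of the outputs is always caused by few entries. We therefore
set aside the entries that have moved recently and treat their pairs recursively. Their instance is smaller, so its lists
are shorter and can be moved more often. The remaining entries are nearly static, so their minimum can be followed in a
narrower window of values, which is a second kind of recursion. In both cases the product of the instance size and the
window width drops. We stop when the lists are short enough to be read at every query.

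\subsection{Related Work}

Counting modulo a prime and subtracting false positives appears in the nondeterministic 3SUM algorithm of Carmosino et
al.~\cite{CarmosinoGIMPS16}, in CDXZ~\cite{ChiDXZ22}, and in the algorithm of Kasliwal, Polak, and
Sharma~\cite{KasliwalPS25} for preprocessed universes. Refining false positives from coarse to fine scales is due to CDXZ.
Equivalences between counting and detecting 3SUM solutions were proved, for offline problems, by Chan, Vassilevska
Williams, and Xu~\cite{ChanVX23}.

\Cref{sec:arbitrary} builds directly on~\cite{ChanIMY26,Carmel26}. From these papers we take \cref{lem:selected}, the use
of squared errors, and Carmel's representation of residues by random subset sums together with its second-moment analysis.
The latter is in the spirit of the representation technique of Howgrave-Graham and Joux~\cite{HowgraveGrahamJ10}. The
batching is the logarithmic method of Bentley and Saxe~\cite{BentleyS80}. What we add in that section is the exact signed
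counting and the analysis for unbalanced batches. \Cref{sec:small} does not use the new 3SUM algorithms.

\emph{Organization.}
\Cref{sec:prelims} collects conventions and two known lemmas. \Cref{sec:arbitrary} treats arbitrary updates and
\cref{sec:small} treats small updates. \Cref{sec:scope} states what remains open.

\section{Preliminaries}
\label{sec:prelims}

We write $[n]=\set{0,\dots,n-1}$ and $\binom{m}{\le j}=\sum_{i\le j}\binom mi$. Logarithms are binary, $\Ot(\cdot)$ hides
powers of $\log n$, and $\min\emptyset=+\infty$. We use the word RAM with $\Theta(\log n)$-bit words and assume that $n$ is
larger than a suitable constant.

Every answer of our data structures is determined by the preceding operations. A user who chooses operations from earlier
answers therefore produces a sequence that is independent of our random choices, and we may regard the sequence as fixed.

\begin{lemma}[see, e.g., {\cite[Section~2]{HajiaghayiMS26}}]
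\label{lem:prime}
Let $\PP\ge2$ and let $p$ be a uniformly random prime in $[\PP,2\PP]$. For every nonzero integer $z$ with
$|z|\le n^{O(1)}$ we have $\Pr[p\mid z]=O(\log n/\PP)$. Sampling $p$ takes $\Ot(\PP)$ time.
\end{lemma}

For functions $f,g$ on the $t$-subsets of $[L]$ and a $2t$-subset $S$, let $(f\circ g)(S)=\sum f(X)g(Y)$, where the sum is
over the ordered partitions of $S$ into $t$-sets $X$ and $Y$. We include the short proof of the next lemma.

\begin{lemma}[Selected entries; \cite{ChanIMY26}, {\cite[Theorem~3.1]{Carmel26}}]
\label{lem:selected}
Let $0\le u\le t$ and $2t\le L=O(\log n)$, and let $f,g$ have integer values bounded by $n^{O(1)}$. After
$\Ot\bigl(\binom{L}{\le 2t-u}\bigr)$ preprocessing time, any value $(f\circ g)(S)$ can be computed in
$\Ot\bigl(\binom{2t}{\le u}\bigr)$ time.
\end{lemma}

\begin{proof}
Extend $f$ and $g$ by zero to all subsets, and let $\hat f(W)=\sum_{X\subseteq W}f(X)$. By inclusion--exclusion,
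$\sum_{W\subseteq S}(-1)^{|S\setminus W|}\hat f(W)\hat g(W)$ is the sum of $f(X)g(Y)$ over $X\cup Y=S$. As $|S|=2t$, this
equals $(f\circ g)(S)$. For a function $\varphi=\varphi_0$, the recurrence
$\varphi_{i+1}(W)=\varphi_i(W)\pm\mathbf 1[i\in W]\,\varphi_i(W\setminus\set i)$ gives
$\varphi_L(W)=\sum_{X\subseteq W}(\pm1)^{|W\setminus X|}\varphi(X)$. We run it for $f$ and $g$ with the plus sign and then
for $\hat f\hat g$ with the minus sign, on all sets of size at most $2t-u$, and store all intermediate values. A query runs
the same three recurrences on the subsets of $S$ of size greater than $2t-u$, and looks up the values of smaller sets.
\end{proof}

\section{Arbitrary Updates}
\label{sec:arbitrary}

A \emph{weighted set} is a function $F\colon\Z\to\Z$ with finite support. We write $a\in F$ if $F(a)\ne0$, and $|F|$ for
the size of the support. Weights may be negative, and all points and weights are bounded by $n^{O(1)}$. Let
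$(F*G)(c)=\sum_{a+b=c}F(a)G(b)$. We first build a static structure that evaluates $F*G$ at any given $c$
(\cref{sec:bad,sec:isolate}), then choose its parameters (\cref{sec:params}), and finally make it dynamic
(\cref{sec:dynamize}).

\subsection{Bad Residues}
\label{sec:bad}

Fix a prime $p$; all congruences in this section are modulo $p$. For a query $c$, a pair $(a,b)$ with $a\in F$ and $b\in G$
is \emph{false} if $a+b\equiv c$ and $a+b\ne c$. Let $\Phi$ be the number of false pairs. For $x\in[p]$ let
\[
\err(x)=\sum_{\substack{a\in F,\ a\equiv x\\ b\in G,\ b\equiv c-x}}(a+b-c)^2,
\]
and call $x$ \emph{bad} if $\err(x)>0$. Thus $x$ is bad exactly when some false pair has $a\equiv x$, and there are at most
$\Phi$ bad residues.

\begin{lemma}
\label{lem:bad}
After $\Ot(|F|+|G|+p)$ preprocessing time, the following holds for every $c$.
\begin{enumerate}[label=(\alph*)]
\item Any value $\err(x)$ can be computed in $O(1)$ time.
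\item Given a set of bad residues, we can decide in time linear in its size whether it contains all of them.
\item Given all bad residues, we can compute $(F*G)(c)$ in $\Ot(1+\Phi)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e\in\set{0,1,2}$ and $x\in[p]$, store the moment $F_e(x)=\sum_{a\in F,\,a\equiv x}a^e$ and the class weight
$\bar F(x)=\sum_{a\equiv x}F(a)$, and do the same for $G$. Expanding the square gives
\begin{equation}
\label{eq:err}
\err(x)=\sum_{e+e'\le2}\kappa_{e,e'}(c)\,F_e(x)\,G_{e'}(c-x)
\end{equation}
with integer coefficients $\kappa_{e,e'}(c)$ that depend only on $c$. This proves~(a).

With the FFT, precompute the cyclic convolutions of $F_e$ with $G_{e'}$ and of $\bar F$ with $\bar G$. By~\eqref{eq:err},
we then obtain $\sum_x\err(x)$ in $O(1)$ time. A set of bad residues is complete if and only if its errors add up to this
total, which proves~(b).

For~(c), start from the precomputed sum $\sum_x\bar F(x)\bar G(c-x)$. For every bad $x$, replace its term by
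$\sum_{a\equiv x}F(a)G(c-a)$; for the other residues the two expressions agree. This takes one dictionary lookup for each
$a\in F$ in a bad class. Let $x$ be bad and fix $b\in G$ with $b\equiv c-x$. All elements of the class of $x$, except at
most one, form a false pair with $b$. Hence the bad classes have at most $2\Phi$ elements in total.
\end{proof}

\subsection{Isolating the Bad Residues}
\label{sec:isolate}

Let $L,t,u$ be integers with $0\le u\le t$ and $4t\le L=O(\log n)$, and put
\[
N=\binom L{2t},\qquad R=\binom{2t}{t}\le N,\qquad \PP=\tfrac12\sqrt{NR}.
\]
We assume $N\ge n$, so that $\PP\ge3$, and we let $p$ be a prime in $[\PP,2\PP]$.

A \emph{trial} chooses $w\in\Z_p^L$ and $\sigma,\sigma'\in\Z_p$ independently and uniformly. Write
$w(X)=\sum_{i\in X}w_i$, and assign to $t$-subsets $X,Y$ of $[L]$ the residues
\[
x(X)=(w(X)+\sigma)\bmod p,\qquad y(Y)=(w(Y)+\sigma')\bmod p.
\]
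During preprocessing, the trial builds the structure of \cref{lem:selected} for the $O(1)$ pairs of functions
$f(X)=x(X)^j\,F_e(x(X))$ and $g(Y)=G_{e'}(y(Y))$, where $j\in\set{0,1}$ and $e+e'\le2$. It also computes by dynamic
programming, for all $i,m\le L$ and $z\in[p]$, whether some $m$-subset $X$ of $[i]$ has $w(X)\equiv z$. This table takes
$\Ot(p)$ time, and backtracking through it lists the $2t$-sets of any given weight in $\Ot(1)$ time each.

On a query $c$, the trial lists all $2t$-sets $S$ with $w(S)+\sigma+\sigma'\equiv c$. Every partition $(X,Y)$ of such a set
satisfies $y(Y)\equiv c-x(X)$. Hence, by~\eqref{eq:err}, the two sums
\[
M_j(S)=\sum_{X\subseteq S,\ |X|=t}x(X)^j\,\err(x(X)),\qquad j\in\set{0,1},
\]
are obtained with $O(1)$ queries to \cref{lem:selected}. If $M_0(S)>0$ and $M_1(S)/M_0(S)$ is a bad residue, the trial
\emph{reports} it.

\begin{lemma}
\label{lem:trial}
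Fix $p$ and $c$, and suppose that $\Phi\le\PP/(2R)$. Then a trial reports any given bad residue with probability at least
$1/20$.
\end{lemma}

\begin{proof}
Let $x$ be bad. A \emph{split} is an ordered pair of disjoint $t$-subsets of $[L]$; there are $NR$ splits. A split $(X,Y)$
is a \emph{hit} if $x(X)=x$ and $y(Y)\equiv c-x$. This event has probability $p^{-2}$ for every value of $w$, so $w$ remains
uniform when we condition on it. The number $H$ of hits has expectation $\nu=NR/p^2\ge1$.

Call a hit $(X,Y)$ \emph{clean} if $x(X')$ is not bad for any $t$-set $X'\subseteq X\cup Y$ other than $X$. For a clean hit,
the set $S=X\cup Y$ is listed and $M_1(S)/M_0(S)=x$. Conditioned on $(X,Y)$ being a hit, each residue
$x(X')\equiv x+w(X')-w(X)$ is uniform. So the hit is clean with probability at least $1-R\Phi/p\ge1/2$, and the number $H'$
of clean hits satisfies $\mathbb E[H']\ge\nu/2$.

For the second moment, condition again on $(X,Y)$ being a hit. A different split $(X',Y')$ is a hit if and only if $w$ is
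orthogonal, modulo $p$, to both $\xi=\mathbf 1_{X'}-\mathbf 1_X$ and $\eta=\mathbf 1_{Y'}-\mathbf 1_Y$. This has
probability $p^{-2}$ if $\xi$ and $\eta$ are linearly independent modulo $p$, and probability $1/p$ otherwise. Since their
entries lie in $\set{0,\pm1}$ and $p$ is odd, dependence means $\xi=0$, $\eta=0$, or $\eta=\pm\xi\ne0$.
\begin{itemize}
\item Each of the cases $\xi=0$ and $\eta=0$ occurs for at most $\binom{L-t}{t}\le\sqrt{NR}$ splits, because
$NR=\binom Lt\binom{L-t}t$.
\item If $\eta=-\xi$, then $X'\cup Y'=X\cup Y$, which leaves at most $R\le\sqrt{NR}$ splits.
\item The case $\eta=\xi\neq0$ does not occur: $\xi$ has an entry $-1$, whose index would lie in both $X$ and $Y$.
\end{itemize}
Therefore $\mathbb E[H^2]\le\nu(1+3\sqrt\nu+\nu)\le5\nu^2$. By Cauchy--Schwarz and $H'\le H$, we get
$\Pr[H'>0]\ge\mathbb E[H']^2/\mathbb E[H^2]\ge1/20$.
\end{proof}

\begin{proposition}
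\label{prop:static}
Suppose in addition that $N\ge|F|\,|G|\log^2n$. After preprocessing $F$ and $G$ in time
$\Ot\bigl(|F|+|G|+\sqrt{NR}+\binom L{\le2t-u}\bigr)$, any value $(F*G)(c)$ can be computed in expected time
$\Ot\bigl(\sqrt{N/R}\cdot\binom{2t}{\le u}\bigr)$.
\end{proposition}

\begin{proof}
Sample $\Theta(\log n)$ independent primes from $[\PP,2\PP]$. For each of them, prepare \cref{lem:bad} and
$\Theta(\log n)$ independent trials. On a query, run all trials. If the residues reported for some prime form a complete set
by \cref{lem:bad}(b), use \cref{lem:bad}(c). Otherwise compute the answer directly in $\Ot(|F|)$ time. The answer is correct
in both cases.

By \cref{lem:prime}, each prime has
\[
\mathbb E[\Phi]=O\Bigl(\frac{|F|\,|G|\log n}{\PP}\Bigr)\le\frac{N}{16\PP}=\frac{\PP}{4R}=\tfrac18\sqrt{N/R}.
\]
This bounds the expected cost of \cref{lem:bad}(c). By Markov's inequality, each prime satisfies the hypothesis of
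\cref{lem:trial} with probability at least $1/2$. With suitable constants in the numbers of primes and trials, a union bound
over the bad residues shows that the direct computation happens with probability at most $1/(1+|F|)$. Finally, a trial lists
$N/p\le2\sqrt{N/R}$ sets in expectation and spends $\Ot\bigl(\binom{2t}{\le u}\bigr)$ time on each.
\end{proof}

\subsection{Unbalanced Instances}
\label{sec:params}

Let $\theta=0.9209$. We need a batch of $K$ updates to be preprocessed in about $Kn^\theta$ time even when $K$ is much
smaller than $n$. For this we shrink the ground set with $K$ but keep $u$ fixed.

\begin{corollary}
\label{cor:static}
Let $\sqrt n\le K\le n$, $|F|\le K$, and $|G|\le n$. After $\Ot(Kn^\theta)$ preprocessing time, any value $(F*G)(c)$ can be
computed in expected time $\Ot(n^\theta)$.
\end{corollary}

\begin{proof}
Let $m=2t$ be the least even integer with $N=\binom{7m}{m}\ge Kn\log^2n$, and let $L=7m$ and $u=\ceil{0.03\log n}$. Up to
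factors polynomial in $m$, we have $R=2^m$ and $N=2^{zm}$, where $z=7\log7-6\log6\in(4.1417,4.1418)$. Hence
$2^{4.1417m}=\Ot(Kn)$, and $0.24\log n\le m\le0.4829\log n$ for large $n$. In particular $u\le t$.

We use the inequality $\binom{a}{\le b}\le(1+y)^ay^{-b}$, valid for $0<y\le1$. With $y=2/13$ it gives
\[
\binom{7m}{\le m-u}\le2^{4.1456m-2.7u}=2^{4.1417m}\cdot2^{0.0039m-2.7u}=\Ot\bigl(Kn^{1+0.0019-0.081}\bigr)=\Ot(Kn^\theta).
\]
The other terms of the preprocessing time are smaller, since $\sqrt{NR}\le2^{2.571m}\le n^{1.25}$. With $y=1/15$, the query
time is
\[
\Ot\bigl(2^{1.5709m}\cdot2^{0.0932m+3.907u}\bigr)=\Ot\bigl(n^{0.8036+0.1173}\bigr)=\Ot(n^\theta). \qedhere
\]
\end{proof}

\subsection{The Dynamic Data Structure}
\label{sec:dynamize}

\begin{theorem}
\label{thm:sumset}
Let $F$ and $G$ be multisets of integers bounded by $n^{O(1)}$, each of size at most $n$ at all times. After $O(n^{1.921})$
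preprocessing time, insertions and deletions can be performed in $O(n^{0.921})$ amortized time, and the number of pairs
$(a,b)\in F\times G$ with $a+b\le c$ can be computed for any $c$ in $O(n^{0.921})$ expected time.
\end{theorem}

\begin{proof}
\emph{Exact sums.} We view $F$ and $G$ as weighted sets, so that an update adds $\pm1$ at one point, and we first support
queries for $(F*G)(c)$. We restart from the current contents after every $n$ updates. In between, $F$ is stored as a sum of
\emph{pieces} and a \emph{buffer} $F'$. One piece is the content at the restart. The buffer holds fewer than
$K_0=\ceil{n^\theta}$ updates. When it reaches $K_0$ updates it becomes a piece of level $0$, and two pieces of the same level
are added to form a piece of the next level. We store $G$ in the same way, with buffer $G'$.

For each of the $O(\log^2n)$ pairs formed by a piece of $F$ and a piece of $G$, we keep the structure of \cref{cor:static}.
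Creating a piece out of $K$ updates costs $\Ot(Kn^\theta)$, since every piece on the other side has support size at most
$n$. An update takes part in $O(\log n)$ pieces, and a restart costs $\Ot(n^{1+\theta})$. So the amortized update time is
$\Ot(n^\theta)$. For a query, write
\[
F*G=(F-F')*(G-G')+F'*G+(F-F')*G'.
\]
The first term is the sum of the answers of the stored structures. The other two take $O(K_0)$ dictionary lookups.

\emph{Ranks.} After a shift, all elements are nonnegative, and we may assume $c\ge0$. Let $\bit_h(a)$ be the $h$-th binary
digit of $a$. For each of $O(\log n)$ values of $h$, we maintain the structure above for the images $F^{(h)},G^{(h)}$ of the
two multisets under $a\mapsto4\floor{a/2^{h+1}}+\bit_h(a)$. Let $c'=c+2$, and let $r_h$ be the number of pairs with
$\floor{a/2^h}+\floor{b/2^h}\le\floor{c'/2^h}-2$. We want $r_0$, and $r_h=0$ once $2^h>c'$.

Put $q=\floor{c'/2^{h+1}}$, and for a pair put $s=\floor{a/2^{h+1}}+\floor{b/2^{h+1}}$ and $e=\bit_h(a)+\bit_h(b)$. The pair
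is counted by $r_h$ if and only if $2s+e\le2q+\bit_h(c')-2$. This always holds if $s\le q-2$, and never if $s\ge q$.
Therefore
\[
r_h-r_{h+1}=\sum_{e=0}^{\bit_h(c')}\bigl(F^{(h)}*G^{(h)}\bigr)\bigl(4(q-1)+e\bigr),
\]
and $O(\log n)$ queries determine $r_0$. Since $\theta<0.921$, all logarithmic factors are absorbed.
\end{proof}

\begin{corollary}
\label{cor:arbitrary}
Within the time bounds of \cref{thm:sumset}, one can maintain $A,B\in(\Z\cup\set{+\infty})^n$ under arbitrary updates and
return any entry of $A\mc B$. In fact one can return any order statistic of the values $A[i]+B[k-i]$ for a given $k$.
\end{corollary}

\begin{proof}
Let $W$ bound the finite entries in absolute value, and let $W'=4W+1$. Represent each finite $A[i]$ by the element
$iW'+A[i]+W$ of $F$, and represent $B$ by $G$ likewise. The pairs with $i+j=k$ are exactly those whose sum lies in
$[kW',(k+1)W')$, and their sums are $kW'+2W+A[i]+B[j]$. Binary search with $O(\log n)$ rank queries finds the required one.
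\end{proof}

\begin{corollary}
\label{cor:threesum}
For three sets $F,G,H$ of at most $n$ integers bounded by $n^{O(1)}$, the number of triples in $F\times G\times H$ with sum
zero can be maintained under insertions and deletions in $O(n^{0.921})$ expected amortized time, after $O(n^{1.921})$
expected preprocessing time.
\end{corollary}

\begin{proof}
Keep the structure of \cref{thm:sumset} for each pair of sets. Inserting or deleting $a$ in one set changes the count by the
number of pairs from the other two with sum $-a$. The initial count takes $O(n)$ queries.
\end{proof}

\section{Small Updates}
\label{sec:small}

The \emph{movement} of an update is the absolute value of the change it makes. In this section all entries are finite and
remain bounded by $n^{O(1)}$.

\begin{theorem}
\label{thm:small}
Let $1\le\Delta\le n$. Starting from arbitrary $A,B\in\Z^n$, any online sequence of $T$ updates and queries with total
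movement at most $\Delta T$ can be processed in expected time $n^{2+o(1)}+T\cdot n^{2/3+o(1)}\Delta^{1/3}$.
\end{theorem}

\begin{theorem}
\label{thm:rounds}
Let $1\le\Delta\le n$. Starting from arbitrary $A,B\in\Z^n$, suppose that the sequences are modified in $T$ rounds, with
total movement at most $n\Delta$ in each round. Then $A\mc B$ can be output after every round in total expected time
$n^{2+o(1)}+T\cdot n^{3/2+o(1)}\Delta^{1/2}$.
\end{theorem}

Both theorems use the same data structure, with different sizes of the prime.

\subsection{Setup}
\label{sec:setup}

An \emph{element} is an index of $A$ or an index of $B$, the two kinds being regarded as distinct. Its \emph{value} is the
current entry. A \emph{pair for $k$} is a pair $(i,j)$ with $i+j=k$, and its value is $A[i]+B[j]$. We round $n$ up to a power
of two and never use the extra indices.

\emph{Parameters.}
Let $\PP$ be $n^{1/3}\Delta^{2/3}$ for \cref{thm:small} and $\sqrt{n\Delta}$ for \cref{thm:rounds}, rounded up to a power of
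two. Let $p$ be a uniformly random prime in $[\PP,2\PP]$; this is the only random choice. Put
\[
\tau=n\Delta/\PP,\qquad \beta=2^{\ceil{\sqrt{\log n}}}.
\]
In both cases $\Delta\le\PP\le2n$ and $\tau\ge\sqrt n/2\ge\beta$. The number $\tau$ is the intended time per operation.

\emph{The tree.}
The data structure is a fixed ternary tree. Every node has a \emph{size} $s$ and a \emph{width} $d$, and is either
\emph{free} or \emph{windowed}. The root is free, with $(s,d)=(n,\beta\PP)$. A node is a leaf if $sd\le8\beta n\Delta$. Any
other node has
\begin{itemize}
\item one \emph{quiet child}, which is windowed and has parameters $(s,d/\beta)$, and
\item two \emph{busy children}, which have the type of their parent and parameters $(s/\beta,d)$.
\end{itemize}
The product $sd$ drops by a factor of $\beta$ at each level. So the height is $h=O(\sqrt{\log n})$, and $\beta$, $2^{O(h)}$,
and the number of nodes are all $n^{o(1)}$. Every node satisfies
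\begin{equation}
\label{eq:sd}
sd\ge n\Delta,\qquad d\ge\Delta .
\end{equation}
Free nodes have $d=\beta\PP$, and windowed nodes have $d\le\PP$. An internal node has $s>8\tau$ and $d>8\beta$. Since all
parameters are powers of two, $s/\beta$ and the \emph{step} $\delta=d/(8\beta)$ are positive integers. The quiet child has
width $8\delta$.

\emph{What a node does.}
A node holds a set $X$ of indices of $A$ and a set $Y$ of indices of $B$, with $\min\set{|X|,|Y|}\le s$. Its pairs are those
in $X\times Y$, so it has at most $s$ pairs for each $k$, and they can be listed in $O(s)$ time. Let $\mu(k)$ be their minimum
value. The parent can insert and delete elements and ask queries.
\begin{itemize}
\item A free node answers the query $k$ with $\mu(k)$.
\item In a windowed node, the parent can also set or remove an integer \emph{floor} $c[k]$ for any output $k$. The query $k$
is \emph{legal} if $k$ has a floor and $\mu(k)\ge c[k]$. The answer is $\mu(k)$ if $\mu(k)<c[k]+d$, and $+\infty$ otherwise.
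\end{itemize}
All nodes start out empty and without floors. We initialize by inserting all elements into the root, and we pass the user's
queries to the root.

\subsection{The Algorithm}
\label{sec:algo}

\emph{Phases.}
An internal node works in phases. An element is \emph{calm} if it has been in the node since the phase began and its value
has stayed at distance less than $\delta$ from its value at that time. A \emph{disturbance} is an insertion into the node, a
deletion from it, or an update that makes one of its calm elements cease to be calm.

In a free node, every element also has a \emph{load}, which is $0$ when a phase begins. Let $\lambda=8\beta n/s$. An element
of the node is \emph{marked} if it is not calm or if its load has reached $\lambda$. With $M$ denoting the set of marked
elements, the quiet child and the two busy children hold, in this order,
\[
(X\setminus M,\ Y\setminus M),\qquad (X\cap M,\ Y),\qquad (X\setminus M,\ Y\cap M).
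\]
Thus the children partition the pairs of the node. Whenever $X$, $Y$, or $M$ changes, we perform the corresponding insertions
and deletions in the children.

A phase ends as soon as $s/\beta$ markings have occurred in it. This guarantees the size bounds of the busy children. We then
remove all floors of the quiet child, forget the loads and the anchors and declarations introduced below, and start a new
phase with $M=\emptyset$. Within a phase, the quiet child only loses elements.

When a windowed node has its floor for $k$ set or removed, it does the same in its busy children, and it removes the floor for
$k$ in its quiet child.

\emph{Queries at an internal node.}
On the query $k$, we first query the two busy children and let $m$ be the smaller answer.

A \emph{windowed} node continues as follows.
\begin{enumerate}[label=W\arabic*.,leftmargin=*]
\item If the quiet child has no floor for $k$, set it to $c[k]-4\delta$.
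\item Query the quiet child, and let $f$ be its floor for $k$. If the answer is $+\infty$ and $f+8\delta<c[k]+d$, set this floor
to $f+4\delta$ and repeat the step.
\item Take the minimum of $m$ and the last answer. Return it if it is less than $c[k]+d$, and return $+\infty$ otherwise.
\end{enumerate}

A \emph{free} node has no bounded range of values to search. Instead it remembers one pair for $k$, called the \emph{anchor}
of $k$.
\begin{enumerate}[label=F\arabic*.,leftmargin=*]
\item If $k$ has been declared empty in this phase, return $m$.
\item If $k$ has an anchor and both its elements are calm, query the quiet child, and return the minimum of its answer and $m$.
\item Otherwise, \emph{scan} all pairs for $k$ of the quiet child. If there are none, declare $k$ empty and return $m$. If there
are some, make one of least value $z$ the anchor of $k$, and set the floor for $k$ of the quiet child to $z-4\delta$. The answer
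is $\min\set{m,z}$. Before returning it, increase the loads of the two elements of the anchor by one, skipping the second
increase if the first ends the phase.
\end{enumerate}
An element that is marked only because of its load is still calm, so the anchors containing it remain usable.

\emph{Lists of false pairs.}
Let $v$ be a windowed node at depth $\ell$, and let $\rho_v=4^{h-\ell}d_v$. Consider a pair of $v$ whose output $k$ has a floor.
Its \emph{offset} is its value minus $c[k]$, and its \emph{gap} is the distance from the offset to the nearest \emph{nonzero}
multiple of $p$. The node keeps a set $\mathcal L_v$ of such pairs, linked so that the pairs of a given output or element can be
listed and removed in constant time each. Pairs are removed when one of their elements is deleted or their floor is removed.

To \emph{refresh} an output or an element, we remove its pairs from $\mathcal L_v$ and go through its \emph{candidates}. If the
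parent $u$ of $v$ is windowed, the candidates are the pairs of this output or element in $\mathcal L_u$. If $u$ is free, they are
all its pairs in $v$. We add to $\mathcal L_v$ every candidate that is a pair of $v$, has a floor in $v$, and has gap at most
$3\rho_v$ there.

An output is refreshed whenever its floor is set. An element is refreshed when it is inserted, and whenever its total movement
since its last refresh has reached $\rho_v$. A node always refreshes before it acts on its children. After an update by the user,
we first perform the refreshes that are due for the updated element, from the root downwards, and only then process the resulting
markings.

\emph{Queries at a leaf.}
A free leaf has $s\le8\tau$, and it scans its pairs.

A windowed leaf keeps a \emph{table}, computed for an earlier snapshot of its elements and their values. For every output $k$ and
every residue modulo $p$, the table holds the number of pairs for $k$ whose value has this residue, together with prefix sums over
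the residues. It takes $\Ot(n\PP)$ time to build, by one multiplication of bivariate polynomials. The initial snapshot is empty.
The leaf also keeps the set of elements that were inserted, deleted, or updated since the snapshot.

On the query $k$, the leaf first rebuilds the table if this set has more than $\tau$ elements. Each element lies in at most one
pair for $k$. So for any $w\le d$, correcting the table takes $O(\tau)$ time and gives the current number of pairs for $k$ whose
offset modulo $p$ is less than $w$. From this number we subtract the number of such pairs in $\mathcal L_v$ whose offset is at
least $p$. By binary search, we find the least $w\in\set{1,\dots,d}$ for which the difference is positive, and return $c[k]+w-1$.
If there is none, we return $+\infty$.

\subsection{Correctness}
\label{sec:correct}

\begin{lemma}[Lists]
\label{lem:lists}
Whenever $\mathcal L_v$ is used, it contains every pair of $v$ with gap at most $\rho_v$, and no pair with gap greater than
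$5\rho_v$.
\end{lemma}

\begin{proof}
We use induction on the depth. First, the candidates of a refresh include all relevant pairs with gap at most $3\rho_v$. This is
clear if the parent $u$ is free. If $u$ is windowed, then every output with a floor in $v$ has a floor in $u$, and the two floors
differ by at most $d_u$. Indeed, they are equal for a busy child, and W1 and W2 keep the floor of the quiet child in
$[c[k]-4\delta,\,c[k]+d_u)$. So the gap of the pair in $u$ is at most $3\rho_v+d_u\le\frac34\rho_u+\frac14\rho_u$, and the pair
lies in $\mathcal L_u$.

Now take a pair $(i,j)$ of $v$ whose output $k$ has a floor, and consider the most recent refresh of any of $i$, $j$, and $k$. At
that time both elements were present and the floor was the same as now, since insertions and floor settings cause refreshes. The
pair was put into $\mathcal L_v$ if and only if its gap was at most $3\rho_v$, and its membership has not changed since. In the
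meantime each of $i$ and $j$ has moved by less than $\rho_v$, so the gap has changed by less than $2\rho_v$.
\end{proof}

\begin{lemma}[Answers]
\label{lem:answers}
For every choice of $p$, all queries to windowed nodes are legal, and all queries are answered correctly.
\end{lemma}

\begin{proof}
We use induction over the execution.

\emph{Legality.} A busy child of a windowed node has the floors of its parent and a subset of its pairs, so queries to it are
legal. For a quiet child, we claim that when its floor for $k$ is set to $f$, all its pairs for $k$ have value at least
$f+4\delta$. In W1 this holds because the query to the parent is legal. In W2 it holds because the child has just answered
$+\infty$ with floor $f-4\delta$ and width $8\delta$. In F3 it holds by the choice of $z$.

The floor is removed no later than the end of the phase. Until then the quiet child gains no elements, and all its elements are
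calm. The values of a calm element at two moments of the phase differ by less than $2\delta$. Hence all pairs of the child for $k$
keep a value greater than $f$, and queries to it are legal.

\emph{Windowed internal nodes.} When W2 stops, either the quiet child has returned its exact minimum, or that minimum is at least
$f+8\delta\ge c[k]+d$. The busy children return their minima if these are less than $c[k]+d$. So W3 gives the correct answer.

\emph{Free internal nodes.} The busy children are free, so $m$ is their exact minimum. Step F3 is correct by construction, and F1
is correct because the quiet child gains no pairs within a phase. In F2, let $z$ be the value of the anchor when it was chosen. Its
elements are calm, so its current value is less than $z+4\delta$, and hence $\mu(k)<z+4\delta$. This is the upper end of the window
of the quiet child. Whichever child holds a pair of value $\mu(k)$ therefore returns $\mu(k)$.

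\emph{Windowed leaves.} All offsets are nonnegative, and $w\le d\le p$. So a pair whose offset modulo $p$ is less than $w$ either
has offset less than $w$, or has offset at least $p$ and gap less than $w\le\rho_v$. By \cref{lem:lists}, all pairs of the second
kind lie in $\mathcal L_v$. The computed difference is thus the number of pairs of value less than $c[k]+w$.
\end{proof}

The prime influences only the lists and the tables, and the internal nodes see these only through the answers of the leaves.
Consequently, \emph{the sets, phases, anchors, floors, and times of the refreshes do not depend on $p$}.

\subsection{Running Time}
\label{sec:time}

Let $V$ be any number that is at least $n\PP$ plus the total movement. We first count the operations that reach each node. These
bounds hold for every choice of $p$.

\begin{lemma}[Phase length]
\label{lem:phase}
A phase with $D$ disturbances contains at most $2n+\lambda D$ scans. If the phase is completed, then $D\ge s/(6\beta)$.
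\end{lemma}

\begin{proof}
A scan for $k$, other than the first in the phase, happens only after an element of the previous anchor of $k$ has ceased to be
calm. An element ceases to be calm at most once per phase, and this is a disturbance. It belongs to at most $\lambda$ anchors chosen
in the phase, since it leaves the quiet child when its load reaches $\lambda$. This proves the first claim.

Each scan adds at most $2$ to the total load. So at most $2(2n+\lambda D)/\lambda=s/(2\beta)+2D$ markings are due to loads. At most
$D$ are due to disturbances. A completed phase has $s/\beta$ markings, which gives $3D\ge s/(2\beta)$.
\end{proof}

\begin{lemma}[Operation counts]
\label{lem:counts}
Over the whole execution, including initialization, a node with parameters $(s,d)$ has
\begin{enumerate}[label=(\alph*)]
\item at most $n^{o(1)}\,V/d$ insertions, deletions, and markings;
\item at most $n^{o(1)}\,V/(sd)$ phases;
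\item at most $n^{o(1)}\,nV/(sd)$ settings of its floors, and at most as many scans in Step~F3.
\end{enumerate}
\end{lemma}

\begin{proof}
For a node at depth $\ell$, let $\gamma=254^{\ell+1}=n^{o(1)}$. Let $I$ be the number of its insertions and deletions, and $J$ the
number of settings of its floors. We show by induction on $\ell$ that
\begin{equation}
\label{eq:counts}
I\le\frac{\gamma\beta V}{d},\qquad J\le\frac{\gamma\beta^2nV}{sd}.
\end{equation}
At the root, $I\le2n\le2V/\PP=2\beta V/d$ and $J=0$.

Suppose that~\eqref{eq:counts} holds at an internal node, and let $E=9\gamma\beta V/d$. A disturbance caused by an update requires a
movement of at least $\delta$ by that element within the phase. So there are at most $I+V/\delta\le E$ disturbances. Since
$d\le\beta\PP$, we have $E\ge n\ge s$. By \cref{lem:phase}, the number of phases is
\[
\Pi\le1+6\beta E/s\le7\beta E/s .
\]
Hence there are at most $\Pi s/\beta\le7E$ markings, and at most as many unmarkings. Each insertion, deletion, marking, or unmarking
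causes at most one insertion or deletion in each child. A child therefore has at most $15E=135\gamma\beta V/d$ of them. Its width is
at most $d$, so it satisfies the first inequality of~\eqref{eq:counts}.

For the second inequality, we must show that a child has at most $254\gamma\beta^3nV/(sd)$ floor settings, because its product of
size and width is $sd/\beta$. A busy child has $J$ of them. The quiet child of a free node has at most one per scan, and the number
of scans is at most
\[
2n\Pi+\lambda E\le22\beta nE/s=198\gamma\beta^2nV/(sd).
\]
The quiet child of a windowed node has its floor for $k$ set at most $d/(4\delta)=2\beta$ times before that floor is removed. Each
such run is the first for $k$ in its phase or the first since a setting of $c[k]$. So the number of settings is at most
\[
2\beta(J+2n\Pi)\le(2+252)\,\gamma\beta^3nV/(sd).
\]
This completes the induction. The bounds on markings, phases, and scans were obtained along the way.
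\end{proof}

\begin{lemma}[Cost without the tables]
\label{lem:cost}
If the user performs $Q$ operations, then the expected total time, apart from building tables, is $n^{o(1)}\,\tau\,(Q+V/\Delta)$.
\end{lemma}

\begin{proof}
There are $n^{o(1)}$ nodes, so we may consider a single node $v$, with parameters $(s,d)$. Note that $\tau V/\Delta=nV/\PP$.

\emph{Bookkeeping and scans.} By \cref{lem:counts} and~\eqref{eq:sd}, every node has at most $n^{o(1)}V/\Delta$ insertions,
deletions, and floor settings. Removing a floor is charged to setting it. Starting a phase takes $O(n)$ time in the node itself,
which is $n^{o(1)}V/\Delta$ in total. A scan in F3 takes $O(s)$ time and occurs only if $d=\beta\PP$, so the scans take
$n^{o(1)}nV/\PP$ time.

\emph{List sizes.} At any given moment, the offset $z$ of a pair does not depend on $p$. If its gap is at most $r\ge1$, then $p$
divides one of the at most $2r+1$ nonzero integers within distance $r$ of $z$. By \cref{lem:prime}, this has probability
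$\Ot(r/\PP)$. So by \cref{lem:lists}, the list of a windowed node $u$ contains in expectation
\begin{equation}
\label{eq:lists}
n^{o(1)}\,\frac{s_ud_u}{\PP}\ \text{ pairs of a given output,}\qquad n^{o(1)}\,\frac{nd_u}{\PP}\ \text{ pairs of a given element.}
\end{equation}
If $u$ is free, then $d_u\ge\PP$, and these expressions bound the numbers of all its pairs of an output or an element.

\emph{Refreshes.} Let $v$ be windowed and let $u$ be its parent, so $s_ud_u=\beta sd$ and $d_u\le\beta d$. We charge the removal of a
pair from $\mathcal L_v$ to its addition. Then~\eqref{eq:lists} bounds the expected cost of a refresh. By \cref{lem:counts}, there are
$n^{o(1)}nV/(sd)$ refreshes of outputs, and $n^{o(1)}V/d+V/\rho_v=n^{o(1)}V/d$ refreshes of elements. In both cases the product is
$n^{o(1)}nV/\PP$.

\emph{Queries.} A node receives at most one query for each query to its parent, plus one for each setting of one of its floors.
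Summing along the path from the root, it receives at most $Q+n^{o(1)}V/\Delta$ queries. A leaf has $sd\le8\beta n\Delta$, so
by~\eqref{eq:lists} it spends $n^{o(1)}\tau$ expected time on each.
\end{proof}

It remains to count how often the tables are built.

\begin{proof}[Proof of \cref{thm:small}]
Take $V=n\PP+\Delta T$. Here $\tau=\Theta(n^{2/3}\Delta^{1/3})$ and $n\PP=O(\tau^2)$. A leaf sees at most $T$ updates and
$n^{o(1)}V/\Delta$ insertions and deletions, and every rebuild is preceded by more than $\tau$ of these since the previous one. So
the tables take $n^{o(1)}\tau V/\Delta$ time. With \cref{lem:cost}, the expected total time is
$n^{o(1)}\tau V/\Delta=n^{o(1)}(n^2+\tau T)$. The answers are correct by \cref{lem:answers}.
\end{proof}

\begin{proof}[Proof of \cref{thm:rounds}]
In each round we perform one update for every changed entry and then query all outputs. Take $V=n\PP+n\Delta T$ and $Q=4nT$. Here
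$\tau$ and $\PP$ are both $\Theta(\sqrt{n\Delta})$, so \cref{lem:cost} gives $n^{o(1)}(n^2+n\tau T)$, which is the claimed bound.

We show that each leaf builds its table at most $n^{o(1)}V/(n\Delta)$ times. There are at most $T$ rebuilds that are the first in
their round. While the queries of a round are processed, values do not change, and the sets change only as a consequence of markings
due to loads. These occur in free nodes, so by \cref{lem:counts}(a) there are $n^{o(1)}V/\PP$ of them. Such a marking either leads to
the end of a phase in some node, or changes the memberships of only the marked element. By \cref{lem:counts}(b) and~\eqref{eq:sd}, the
first case occurs $n^{o(1)}V/(n\Delta)$ times.

Between two rebuilds in the same round, there is a marking of the first kind, or there are more than $\tau$ of the second kind. Since
$\PP\tau=n\Delta$, the bound on the number of rebuilds follows. The tables therefore take $n^{o(1)}\PP V/\Delta=n^{o(1)}\tau V/\Delta$
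time, which is within the claimed bound.
\end{proof}

\begin{remark}
\label{rem:omv}
A standard encoding shows that the exponent in \cref{thm:small} is unlikely to drop below $1/2$. Let $W$ be a Boolean $m\times m$
matrix and $n=m^2$, and put $B[am+m-1-b]=1-W[a][b]$. For a vector $y\in\set{0,1}^m$, put $A[b]=1-y_b$ for $b<m$ and $A[b]=1$
otherwise. Then $C[am+m-1]=0$ if and only if entry $a$ of the Boolean product $Wy$ is $1$. Each new vector takes at most $m$ marginal
updates and $m$ queries. So $O(n^{1/2-\eps})$ time per operation, after polynomial preprocessing, would contradict the OMv
conjecture~\cite{HenzingerKNS15}.
\end{remark}

\section{Open Problems and Use of AI Tools}
\label{sec:scope}

Our results concern the dynamic problem. They do not improve the static exponent $3/2$ for two bounded monotone sequences, and we were
unable to do so. By a reduction of~\cite{HajiaghayiMS27}, described in~\cite{HajiaghayiMS26}, the corresponding exponent for
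bounded-difference inputs would improve if marginal updates and queries took $O(n^{1/3-\eps})$ time; by \cref{rem:omv}, this would also
refute the OMv conjecture. For marginal updates, the range between the exponents $1/2$ and $2/3$ remains open, as do deterministic and
worst-case versions of our bounds.

This paper, including its proofs, was produced by an AI model. The proofs have not been formally verified.

\end{document}
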